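\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\di}{\,\mathrm{d}}

\begin{document}
\title[Spectral multipliers on Damek--Ricci spaces]{A characterization of $L^p$ spectral multipliers\\ on Damek--Ricci spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be the distinguished Laplacian of a Damek--Ricci space. For $1<p<\infty$ and compactly supported $m$, we prove that $m(\sqrt L)$ is bounded on $L^p$ if and only if $m$ is a Fourier multiplier of $L^p(\RR)$ and the translates of the Hankel operator with symbol $m$ satisfy a square function estimate. At a large frequency $\lambda$ a third one-dimensional quantity enters. For $p$ in an explicit range, the three quantities give the norm of $m(\sqrt L)$ up to a power of $\log\lambda$. For all $p$ they do so for the part of the operator which comes from times larger than $C\log\lambda$. As an application, we identify the $L^p$ norms of a family of spectral projections of $L$ with Rudin's $\Lambda(p')$ constants.
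\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a group of Heisenberg type with Lie algebra $\vg\oplus\zg$, and let $S=N\rtimes\RR^+$ be its extension by the natural dilations. With its canonical left invariant metric, $S$ is a \emph{Damek--Ricci space}. We write $n=\dim S$ and $m_\vg=\dim\vg$. An orthonormal frame of left invariant vector fields gives the \emph{distinguished Laplacian}
$$L=-\sum_{i=0}^{n-1}X_i^2,$$
which is selfadjoint with respect to the right Haar measure $\rho$. The multiplier problem asks for which bounded Borel functions $m$ the operator $m(\sqrt L)$ is bounded on $L^p(\rho)$.

Although $S$ has exponential growth, such an $m$ need not be holomorphic \cite{He,CGHM,A}. Theorems of Mihlin--H\"ormander type are due to Hebisch and Steger \cite{HS} and Vallarino \cite{V}. M\"uller and Thiele \cite{MT} and M\"uller and Vallarino \cite{MV} approached them through the wave equation, and the endpoint wave estimates that they conjectured were obtained in \cite{WY,WYZ}. These works give sufficient smoothness conditions or treat particular multipliers. Conditions which are both necessary and sufficient are known in other settings. Heo, Nazarov and Seeger \cite{HNS} found one for radial multipliers on $\RR^n$ when $1<p<2(n-1)/(n+1)$. Celotto, Meda and Wr\'obel \cite{CMW} found one for spherical multipliers on homogeneous trees; see also \cite{W}. We know of no such condition in the literature for $L$ when $1<p<\infty$, $p\ne2$.

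The aim of this paper is to give one. It involves only operators on the real line. Extend $m$ to an even function and put
$$K(t)=\check m(t)=\frac1{2\pi}\int_\RR m(s)e^{ist}\di s,\qquad m(D)f=K*f.$$
Since $m(\sqrt L)=\int K(t)\cos(t\sqrt L)\di t$, we think of $t$ as time. For $b\ge0$ consider the Hankel operators
$$H^b_mf(u)=\one_{(-\infty,0)}(u)\int_{-\infty}^0K(b-u-v)f(v)\di v,\qquad H_m=H_m^0.$$
Let $\theta_kf=f(\cdot-k)$. Given an operator $B$ on the line, set $B_k=\theta_kB\theta_{-k}$, and let $[B]_p$ be the least constant such that
$$\Big\|\Big(\sum_\nu|B_{k_\nu}f_\nu|^2\Big)^{1/2}\Big\|_p\le[B]_p\Big\|\Big(\sum_\nu|f_\nu|^2\Big)^{1/2}\Big\|_p$$
for all finite families of real numbers $k_\nu$ and functions $f_\nu$. Our first result, Theorem \ref{compact}, says that
\begin{equation}\label{intro1}
\|m(\sqrt L)\|_p\asymp\|m(D)\|_p+[H_m]_p\qquad(1<p<\infty)
\end{equation}
for all $m$ supported in a fixed compact set. In particular, all Damek--Ricci spaces have the same compactly supported $L^p$ multipliers.

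The dimension appears at high frequency. Let $m$ be supported where $\lambda/4\le|s|\le\lambda$, let $\gamma=|1/p-1/2|$, and define
\begin{equation}\label{Dp}
\mathcal D_p(m)=\sup_{t>0}\,\big(\lambda\tau(t)\big)^{(n-1)\gamma}\,\big\|\one_{(t,\infty)}\,m(D)\,\one_{(-\ell(t),0)}\big\|_p .
\end{equation}
Here $\tau(t)=\min\{t,1\}$, while $\ell(t)=e^t/\lambda$ for $t<\log\lambda$ and $\ell(t)=\infty$ otherwise. Our second result, Theorem \ref{main}, says that for a suitable $b\asymp\log\lambda$
\begin{equation}\label{intro2}
\|m(\sqrt L)\|_p\quad\text{and}\quad\|m(D)\|_p+[H^b_m]_p+\mathcal D_p(m)
\end{equation}
agree up to a power of $\log\lambda$ when $1<p<2m_\vg/(m_\vg+2)$. For real hyperbolic spaces this is the range of \cite{HNS}. For every other $p$ the lower bound for $\|m(\sqrt L)\|_p$ still holds, and the upper bound holds for the contribution of the times $|t|\gtrsim\log\lambda$. We do not settle shorter times for those $p$, and we do not remove the logarithms.

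Formula \eqref{intro1} ties the $L^p$ theory of $L$ to $L^p\to L^2$ estimates on the line. We deduce that every $L^p$ multiplier of $L$ has some fractional smoothness, and that the multiplier problem for $L$ contains the $\Lambda(p')$ problem for sets of integers.

Let us indicate where the methods come from. We treat $m(\sqrt L)$ as an operator-valued multiplier on $N$, as Martini \cite{M} and Liu and Martini \cite{LM} did for Riesz transforms. The principle that such a multiplier must satisfy a square function estimate is due to Cl\'ement and Pr\"uss \cite{CP}. The operator-valued multiplier theorems used in \cite{M,LM} also require such estimates for many derivatives of the symbol. We replace them by the Burkholder--Rosenthal inequality \cite{B}, combined with a translation representation in the spirit of Lax and Phillips \cite{LP}. We bound this representation on $L^p$ by means of the wave estimates of \cite{MV}. For short times we use the density argument of \cite{HNS}, which Lee and Seeger \cite{LS} adapted to variable coefficients.

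Section 2 collects known facts. In Section 3 we construct and estimate the translation representation, and Section 4 contains the square function estimates that we need. Section 5 deals with large times. Section 6 concerns $\mathcal D_p$ and short times. In Section 7 we prove the two theorems and their corollaries.

By duality we may assume that $1<p<2$, and we set $q=p'$ and $I_j=[j,j+1)$. For an operator, $\|\cdot\|_p$ is the norm on $L^p$ and $\|\cdot\|_{p\to2}$ is the norm from $L^p$ to $L^2$. The constants $C$, $c$ and those implicit in $\lesssim$ and $\asymp$ may depend on $S$, on the exponents and on fixed cutoff functions. They do not depend on $m$, nor on $\lambda$ unless we say so.

\section{Damek--Ricci spaces}
We refer to \cite{ADY,MV} for the background. We allow $\zg=0$, provided that $m_\vg\ge2$. Write $x=(x',x'')\in\vg\times\zg$ for the elements of $N$, and put
$$\delta_ax=(a^{1/2}x',ax''),\qquad|x|_N=\big(|x'|^4/16+|x''|^2\big)^{1/4},\qquad Q=m_\vg/2+\dim\zg.$$
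We realize $S$ as $N\times\RR$ with the product $(x,u)(y,v)=(x\,\delta_{e^u}y,u+v)$, so that $\mathrm d\rho=\mathrm dx\di u$. Operators on the line will act on functions on $S$ through the variable $u$. The distance $d$ between $\bx=(x,u)$ and $\by=(y,v)$ is given by
\begin{equation}\label{dist}
2\cosh\frac d2=e^{-(u+v)/2}\,\cP,\qquad\cP^2=\Big(e^u+e^v+\frac{|z'|^2}4\Big)^2+|z''|^2,\qquad z=y^{-1}x .
\end{equation}
In geodesic polar coordinates, the Riemannian measure $e^{-Qu}\di x\di u$ has density $A(r)=c\cosh^{2Q}(r/2)\tanh^{n-1}(r/2)$.

The integral kernel of $m(\sqrt L)$ with respect to $\rho$ is $e^{-Q(u+v)/2}\kappa(d)$, where $\kappa$ is the inverse spherical transform of $m$ \cite[Section 3]{MV}. It is symmetric, so $\|m(\sqrt L)\|_p=\|m(\sqrt L)\|_q$. For compactly supported $m$, the Harish-Chandra decomposition of the spherical functions gives
\begin{equation}\label{kappa}
\kappa(r)=c\,A(r)^{-1/2}\int_\RR m(s)\,\mathbf c(-s)^{-1}\big(1+\alpha(r,s)\big)e^{isr}\di s .
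\end{equation}
Away from the origin, $\mathbf c$ is an elliptic symbol of order $-(n-1)/2$. The remainder satisfies
\begin{equation}\label{alpha}
|\partial_r^j\partial_s^k\alpha(r,s)|\lesssim|s|^{-1-k}\,\tau(r)^{-1-j}e^{-r}\qquad\text{if }|s|\,\tau(r)\gtrsim1 .
\end{equation}
We recall the reason. Conjugation by $A^{1/2}$ turns the radial part of the shifted Laplace--Beltrami operator into $-\partial_r^2+U$, where $U$ is a linear combination of $\sinh^{-2}(r/2)$ and $\cosh^{-2}(r/2)$. Thus
$$\alpha(r,s)=\int_0^\infty\frac{e^{2isy}-1}{2is}\,U(r+y)\big(1+\alpha(r+y,s)\big)\di y .$$
On $e^{2isy}$ the operator $s\partial_s$ acts as $y\partial_y$, which can be integrated by parts. Now \eqref{alpha} follows by induction from Gronwall's inequality.

From now on $\lambda\ge2$ and $\psi(s)=\psi_0(s/\lambda)$, where $\psi_0\in C_c^\infty(\RR)$ is a fixed even function with values in $[0,1]$, equal to $1$ on $[-3,3]$. Summing \cite[Proposition 4.2]{MV} over dyadic frequencies (see \cite{MT} if $\zg=0$) and interpolating with $L^2$, we obtain
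\begin{equation}\label{wave}
\|\psi(\sqrt L)\cos(t\sqrt L)\|_r\lesssim(1+|t|)\,\lambda^{(n-1)|1/r-1/2|},\qquad1\le r\le\infty .
\end{equation}
It follows that if $g$ is an even Schwartz function, then $\|g(\sqrt L)\|_1$ is bounded by a Schwartz seminorm of $g$.

Let $\cL$ be the nonnegative sub-Laplacian of $N$. Fix a real $\eta\in C_c^\infty(-1,1)$ with $\sum_{k\in\ZZ}\eta(\cdot+k)^3=1$, and put $P_k=\eta(k+\log\cL)$ and $P=P_0$. The $P_k$ are convolutions with dilates of a Schwartz function, at scale $|x|_N\asymp e^{k/2}$. For $1<r<\infty$, and with any $C_c^\infty$ function in place of $\eta$, they satisfy the Littlewood--Paley inequalities \cite{FS}
\begin{equation}\label{LP}
\Big\|\Big(\sum_k|P_kf|^2\Big)^{1/2}\Big\|_r\lesssim\|f\|_r,\qquad\Big\|\sum_kP_kf_k\Big\|_r\lesssim\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_r .
\end{equation}
Finally, by \cite{C} there are nested partitions of $N$, indexed by $k\in\ZZ$, into cubes comparable with balls of radius $e^{k/2}$. We denote the corresponding conditional expectations by $\EE_k$.

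\section{The Laplacian $L$}
We have $L=-\partial_u^2+e^u\cL+e^{2u}\Delta_\zg$, where $\Delta_\zg$ is the nonnegative Laplacian of $\zg$. The operators $\cL$ and $\Delta_\zg$ commute, $\cL$ is injective, and $\Delta_\zg\le\cL^2$. We parametrize their joint spectrum by $\cL=e^{-k}$ and $\Delta_\zg=\beta e^{-2k}$. Then $L$ is the direct integral of the operators
$$L_{k,\beta}=-\partial_u^2+e^{u-k}+\beta e^{2(u-k)},\qquad k\in\RR,\quad0\le\beta\le1,$$
which we call its fibres.

Take first $k=0$ and $|\operatorname{Im}s|\le1/3$. The equation $L_{0,\beta}Y=s^2Y$ has the solution
$$Y(u,s)=e^{isu}\sum_{j\ge0}c_je^{ju},\qquad c_{-1}=0,\quad c_0=1,\quad j(j+2is)c_j=c_{j-1}+\beta c_{j-2}.$$
Since $|j+2is|\ge j/3$, the $c_j$ decay faster than any exponential, uniformly in $s$ and $\beta$. For $\beta>0$ let $\mu=(1+\beta^{-1/2})/2$ and
$$R(s)=-\frac{\Gamma(1+2is)}{\Gamma(1-2is)}\cdot\frac{\Gamma(\mu-is)}{\Gamma(\mu+is)}(4\beta)^{-is},\qquad E(u,s)=Y(u,s)+R(s)Y(u,-s).$$
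For $\beta=0$ the factor after the dot is replaced by its limit $1$. By the classical connection formulas, $E$ is a multiple of the Whittaker function $e^{-u/2}W_{1/2-\mu,is}(2\sqrt\beta e^u)$, or of the Bessel function $K_{2is}(2e^{u/2})$ if $\beta=0$. So $E$ decays as $u\to+\infty$. For general $k$ we replace $E(u,s)$ by $e^{isk}E(u-k,s)$ and $R(s)$ by $e^{2isk}R(s)$. In all cases
$$R(s)R(-s)=1,\qquad E(u,-s)=R(-s)E(u,s),$$
and $E(u,-s)=\overline{E(u,s)}$ for real $s$.

\begin{lem}\label{eigen}
For $|k|\le1$, $0\le\beta\le1$ and $|\operatorname{Im}s|\le1/4$, we have $|R(s)|\lesssim(1+|s|)^C$ and
$$\big|E(u,s)-\one_{u<0}\big(e^{isu}+R(s)e^{-isu}\big)\big|\lesssim(1+|s|)^Ce^{-|u|/4}.$$
\end{lem}
\begin{proof}
We may assume that $k=0$. Let $|\operatorname{Im}s|\le1/3$. We have $\Gamma'(z)/\Gamma(z)=\log z+O(1)$ for $\operatorname{Re}z\ge1/3$, and $1\le|2\sqrt\beta(\mu\pm is)|\le2+2|s|$. Hence $|R'/R|\lesssim\log(2+|s|)$. As $|R|=1$ on $\RR$, the bound for $R$ follows. For $u\le0$ the second bound is then clear from the series.

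For $u>0$, put $\mathcal I=\int_0^\infty\big(|E'|^2+(e^u+\beta e^{2u})|E|^2\big)\di u$. Integration by parts gives
$$\Big|\mathcal I-s^2\int_0^\infty|E|^2\di u\Big|=|E'(0,s)E(0,s)|\lesssim(1+|s|)^C .$$
If $\operatorname{Re}s^2\le1/2$, the real part bounds $\mathcal I$. Otherwise $|\operatorname{Im}s^2|\ge|\operatorname{Im}s|$, and the imaginary part bounds $\int|E|^2$. In both cases $\mathcal I\lesssim(1+|s|)^C/|\operatorname{Im}s|$. Moreover $|E(u,s)|^2\le2\int_u^\infty|EE'|\le2e^{-u/2}\mathcal I$. The mean value property in $s$, on discs of radius $1/12$, removes the integrable factor $|\operatorname{Im}s|^{-1/2}$ from the resulting bound for $|E|$.
\end{proof}

For $k=0$ and small $\operatorname{Im}s>0$, the kernel of $(L_{0,\beta}-s^2)^{-1}$ at $u\ge v$ is $\frac i{2s}E(u,s)Y(v,-s)$. By Stone's formula, the kernel of $m(\sqrt{L_{k,\beta}})$ is
\begin{equation}\label{stone}
\frac1{4\pi}\int_\RR m(s)E(u,s)E(v,-s)\di s .
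\end{equation}
Define $\Omega f(u)=\frac1{2\pi}\int_\RR E(u,s)\hat f(s)\di s$ in each fibre, and denote the direct integral by $\Omega$ too. Then $\|\Omega\|_2=\sqrt2$, and for even $m$
\begin{equation}\label{inter}
m(\sqrt L)\,\Omega=\Omega\,m(D),\qquad m(\sqrt L)=\tfrac12\,\Omega\,m(D)\,\Omega^* .
\end{equation}

We write $\cE(t)$ for any quantity which, for every $M$, is bounded by
$$C_M\,\lambda^C\big(e^{-c|t|}+(1+\lambda|t|)^{-M}\big),$$
with $C,c>0$ independent of $M$. This class is stable under positive powers, multiplication by powers of $\lambda$ and $1+|t|$, and integration or summation over $|t'|\ge|t|$. For given $M$, such a quantity is $O((\lambda|t|)^{-M})$ once $|t|$ exceeds a large multiple of $\log\lambda$. We often use the following consequence of interpolation: an operator with $L^2$ norm $\cE(t)$, and with polynomial bounds in $\lambda$ and $t$ on every $L^r$, $1<r<\infty$, has norm $\cE(t)$ on each of these spaces.

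\begin{lem}\label{kernels}
Let $|k|\le1$, let $\omega$ be the kernel of $\Omega\psi(D)$ in the fibre $(k,\beta)$, and put $\sigma=(R\psi)^\vee$. Then $\sigma(t)=\cE(t)$ and, uniformly in $k$ and $\beta$:
\begin{itemize}
\item[(i)] $\omega(u,v)=\one_{u<0}\big(\check\psi(u-v)+\sigma(-u-v)\big)+\cE(|u|+|v|)$;
\item[(ii)] $\omega(u,v)=\one_{v<0}\check\psi(u-v)+\one_{v\ge0}\sigma(-u-v)+\cE(|u|+|v|)=\cE(u+|v|)$;
\item[(iii)] the kernel of $\psi(\sqrt{L_{k,\beta}})$ is $\one_{v<0}\,\omega(u,v)+\cE(|u|+|v|)$.
\end{itemize}
\end{lem}
\begin{proof}
If $g$ is holomorphic and polynomially bounded for $|\operatorname{Im}s|\le1/4$, then $(g\psi)^\vee(t)=\cE(t)$. Indeed, this function is the convolution of $(ge^{-s^2/\lambda^2})^\vee$, which is $O(\lambda^Ce^{-|t|/4})$ by a shift of contour, with a Schwartz bump at scale $1/\lambda$. Together with Lemma \ref{eigen}, this proves the bound for $\sigma$ and (i).

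Next, $|u-v|=|u|+|v|$ if $u$ and $v$ have opposite signs, and $|u+v|=|u|+|v|$ otherwise. So (i) implies (ii).

For (iii), expand $E(v,-s)$ in \eqref{stone} by Lemma \ref{eigen}. Since $R(-s)E(u,s)=E(u,-s)$, each of the two main terms contributes $\frac12\one_{v<0}\,\omega(u,v)$. In the remainder we expand $E(u,s)$ as well, and obtain $e^{-|v|/4}\cE(u)$.
\end{proof}

The operator that we shall use on $S$ is $W=\Omega\,\psi(D)P$. The next result bounds it on $L^r$ and shows that it is almost local in $x$.

\begin{prop}\label{Wprop}
Let $1<r<\infty$. Then $\|W\|_r\lesssim(\log\lambda)^2\lambda^{(n-1)|1/r-1/2|}$. For every integer $t\ge2$ there is an operator $W^t$, independent of $r$, such that $\|W-W^t\|_r=\cE(t)$ and the kernel of $W^t$ is supported where
$$|y^{-1}x|_N\le Ce^t,\qquad\big|u+|v|\big|\le t+1 .$$
\end{prop}
\begin{proof}
Let $J_j=\{u:|u+|j||\le t\}$ and $G=\psi(\sqrt L)\cos(2t\sqrt L)P$. Put
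$$W_{t,j}=2\cdot\one_{J_j}G\,\theta_{-2t}\one_{I_j}\quad(j\le t),\qquad W_{t,j}=\theta_{t-j}W_{t,t}\,\theta_{t-j}\quad(j>t).$$
We claim that $\|W_{t,j}-\one_{J_j}W\one_{I_j}\|_2=\cE(t)$ uniformly in $j$. All the $L^2$ bounds below follow from Schur's test in the fibres.

Let $j\le t$. By Lemma \ref{kernels}(iii) and \eqref{inter}, the operator $2G\theta_{-2t}\one_{I_j}$ differs by $\cE(t)$ from
$$2\cos(2t\sqrt L)W\theta_{-2t}\one_{I_j}=W\one_{I_j}+W\one_{I_{j-4t}}\theta_{-4t}.$$
On $J_j\times I_{j-4t}$ we have $u+|v|\ge t-1$, so the last term contributes $\cE(t)$ by Lemma \ref{kernels}(ii). If $j>t$, the same lemma shows that both $W\one_{I_j}$ and $\theta_{t-j}W\one_{I_t}\theta_{t-j}$ are within $\cE(t)$ of the operator with fibre kernels $\eta(-k)\sigma(-u-v)\one_{I_j}(v)$. This proves the claim.

Now modify $G$. Cut off $\check\psi$ smoothly to $[-t,t]$, and cut off the kernel of $P$ to $|x|_N\le e^t$. This changes $G$ by $\cE(t)$ on every $L^r$, $1\le r\le\infty$. Let $W^t$ be the sum over $j$ of the modified $W_{t,j}$. By finite propagation speed, the first two factors of $G$ now connect only points with $d\le3t$. They are used for $u\le t$ and $v\le1-t$, where \eqref{dist} gives $|y^{-1}x|_N^4\le4e^{u+v+d}\le4e^{3t+1}$. This proves the assertion about the support.

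Each $u$ lies in $O(t)$ of the intervals $J_j$. So the claim and Lemma \ref{kernels}(ii) give $\|W-W^t\|_2=\cE(t)$, while \eqref{wave} gives
$$\|W^t\|_r\lesssim t^2\lambda^{(n-1)|1/r-1/2|}+\cE(t).$$
By interpolation $\|W^{2t}-W^t\|_r=\cE(t)$, and a dyadic sum yields $\|W-W^t\|_r=\cE(t)$. To bound $\|W\|_r$, take for $t$ a large multiple of $\log\lambda$.
\end{proof}

\section{Square function estimates}
The quantity $[B]_p$ is subadditive and submultiplicative. It is at most $1$ for multiplication by an indicator function. It equals $\|B\|_p$ for a convolution operator, by the Marcinkiewicz--Zygmund theorem. It is at most $\|g\|_1$ if the kernel of $B$ is dominated by $g(u-v)$. We shall also use the identity
\begin{equation}\label{corner}
H_m=H_m^b\theta_b+\theta_{-b}H_m^b\one_{(-b,0)}+\one_{(-b,0)}H_m\one_{(-b,0)},
\end{equation}
whose last term involves only the values of $K$ on $[0,2b]$.

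Multiplying $K$ by a character changes none of $\|m(D)\|_p$, $\|H^b_m\|_p$, $[H^b_m]_p$ and $\mathcal D_p(m)$. Hence multiplying $K$ by a function $\zeta$ increases them at most by the factor $\|\check\zeta\|_1$. We call this \emph{modulation invariance}.

Let $\ell^pL^2$ be the space with norm $\|(\int_{u-1}^{u+1}|f|^2)^{1/2}\|_{L^p(\mathrm du)}$. It embeds in $L^p$ and its dual is $\ell^qL^2$, also for functions with values in a Hilbert space. The following lemma shows that the square function estimate improves itself. It does not require $K$ to be even.

\begin{lem}\label{improve}
Let $K$ be bounded and continuous, let $H$ be its Hankel operator, and let $H'$ be a translate of $H\one_{(-\infty,-2)}$. Then
$$\Big\|\Big(\sum_\nu|H'_{k_\nu}f_\nu|^2\Big)^{1/2}\Big\|_{\ell^pL^2}\lesssim[H]_p\Big\|\Big(\sum_\nu|f_\nu|^2\Big)^{1/2}\Big\|_p .$$
\end{lem}
\begin{proof}
Let $f$ have compact support in $(-\infty,k-2)$. For $k'\ge k-2$ we have $H_{k'}f(u)=\one_{u<k'}(K*f)(2k'-u)$. Therefore
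$$\int_{u-1}^{u+1}|H_kf|^2\le\one_{u<k+1}\int_{-1}^1|K*f(2k-u+y)|^2\di y\le2\int_{k-2}^{k-1}|H_{k'}f(u-3)|^2\di k',$$
where we substituted $k'=k+(y-3)/2$. Apply this to each pair $(k_\nu,f_\nu)$, approximate the integrals by Riemann sums, and use the definition of $[H]_p$.
\end{proof}

\begin{lem}\label{restr}
\begin{itemize}
\item[(i)] If $\|\one_{I_i}B\one_{I_j}\|_{p\to2}\le(1+|i|+|j|)^{-1}$ for all $i,j$, then $[B]_p\lesssim1$.
\item[(ii)] Let $\zeta\in C_c^\infty(\RR\setminus\{0\})$ be even, and let $m_t$ be the Fourier transform of $\zeta(\cdot/t)K$. Then, uniformly in $t>0$,
$$\|m_t(D)\|_p+[H_{m_t}]_p\lesssim t^\gamma\|m_t(D)\|_{p\to2}\lesssim[H_m]_p .$$
\end{itemize}
\end{lem}
\begin{proof}
(i) The blocks of $B_k$ have norms $O((1+|i-k|+|j-k|)^{-1})$. The part of this matrix with $|j-k|\le|i-k|$ is dominated by the discrete maximal operator, and the rest is dominated by the transpose of that part. By the Fefferman--Stein inequality and duality, these matrices act boundedly on $\ell^p(\ell^2)$, with a different $k$ allowed in each component. Apply this to the sequences $(\|f_\nu\|_{L^p(I_j)})_j$. Since $p<2$, Minkowski's inequality on the side of the data and H\"older's inequality on the other side give (i).

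(ii) All the quantities are invariant under dilations. So we may fix $t$ such that $\check m_t$ is supported in $\{3\le|u|\le C\}$. The first inequality then follows from localization, H\"older's inequality and (i). For $f$ supported in $[-3,-2]$, Lemma \ref{improve} and modulation invariance give
$$\|(\one_{(0,\infty)}\check m_t)*f\|_2=\|H_{m_t}f\|_2\lesssim[H_m]_p\|f\|_p .$$
By translation and reflection, $\|m_t(D)f\|_2$ obeys the same bound whenever $f$ is supported in a unit interval. The images of different $I_j$ have bounded overlap, and $\ell^p\subset\ell^2$. This gives the second inequality.
\end{proof}

We next record a form of the Burkholder--Rosenthal inequality on $N$.

\begin{lem}\label{rosenthal}
For every integer $t\ge1$ and every finite family of functions $F_k$ on $N$,
$$\Big\|\sum_kP_kF_k\Big\|_q\lesssim\Big\|\Big(\sum_k\EE_{k+t}|F_k|^2\Big)^{1/2}\Big\|_q+t^{1/2}\Big(\sum_k\|F_k\|_q^q\Big)^{1/q}.$$
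\end{lem}
\begin{proof}
The function $|P_kF_k|$ is dominated by the Hardy--Littlewood maximal function of $\EE_k|F_k|$. By \eqref{LP}, applied with a wider cutoff, and the Fefferman--Stein inequality, the square of the left side is $O(\|z\|_r)$. Here $r=q/2$, $z=\sum z_k$ and $z_k=\EE_k|F_k|^2$. Now
$$z^r\le r\sum_kz_k\Big(\sum_{j\ge k}z_j\Big)^{r-1}\lesssim\sum_kz_k\Big(\sum_{j\ge k+t}z_j\Big)^{r-1}+t^{r-1}\sum_kz_k^r .$$
The sum over $j\ge k+t$ is constant on the cubes of generation $k+t$. So, after integration, the factor $z_k$ in front of it may be replaced by $\EE_{k+t}z_k$. H\"older's inequality gives
$$\|z\|_r^r\lesssim\Big\|\sum_k\EE_{k+t}z_k\Big\|_r\|z\|_r^{r-1}+t^{r-1}\sum_k\|z_k\|_r^r,$$
and the lemma follows.
\end{proof}

For an operator $G$ on $L^2(S)$, let $G_k$ be its conjugate by the left translation by $(0,k)$. This agrees with our notation $P_k$ and $B_k$. Define
$$\langle G\rangle=\sup\Big\|\sum_kP_kG_kP_k\Big\|_p,$$
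the supremum being taken over all finite sets of integers $k$. Since $m(\sqrt L)$ is left invariant and commutes with the $P_k$, and since $\sum P_k^3=I$,
\begin{equation}\label{resum}
\|m(\sqrt L)\|_p\le\langle m(\sqrt L)P\rangle .
\end{equation}

\begin{prop}\label{scales}
\begin{itemize}
\item[(i)] If $B$ is an operator on the line, then $\langle PB\rangle\lesssim[B]_p$ and $\langle GB\rangle\lesssim[B]_p\sum_j\|G\one_{I_j}\|_p$.
\item[(ii)] Let $H$ and $H'$ be as in Lemma \ref{improve}, and let $t\ge1$ be an integer. If the kernel of $V$ is supported where $|y^{-1}x|_N\le Ce^t$ and $|u-v|\le Ct$, then
$$\langle VH'\rangle\lesssim t^{1/2}\big(\|V\|_2\,[H]_p+\|V\|_p\,\|H\|_p\big).$$
\end{itemize}
\end{prop}
\begin{proof}
(i) The first bound follows from \eqref{LP}. For the second, let $g=(\sum|B_kP_kf|^2)^{1/2}$, so that $\|g\|_p\lesssim[B]_p\|f\|_p$. By \eqref{LP} and $\ell^p\subset\ell^2$,
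$$\Big\|\sum_kP_kG_kB_kP_kf\Big\|_p^p\lesssim\sum_k\Big(\sum_j\|G\one_{I_j}\|_p\,\|g\|_{L^p(N\times I_{j+k})}\Big)^p .$$
Young's inequality completes the argument.

(ii) We estimate the adjoint on $L^q$. Put $g_k=P_kg$, $h_k=V_k^*g_k$ and $F_k=(H'_k)^*h_k$. Apply Lemma \ref{rosenthal} for each $u$, with $2t$ in place of $t$, and take the $L^q$ norm in $u$. The second term is $O(t^{1/2}\|H\|_p\|V\|_p\|g\|_q)$, because $\sum\|g_k\|_q^q\lesssim\|g\|_q^q$.

For the first term, fix $x$. Regard $h_k$ as a function of $u$ with values in $L^2$ of the cube of generation $k+2t$ containing $x$. The dual form of Lemma \ref{improve}, applied to the coordinates in an orthonormal basis, gives
$$\Big\|\Big(\sum_k\EE_{k+2t}|F_k|^2\Big)^{1/2}\Big\|_{L^q(\mathrm du)}\lesssim[H]_p\Big\|\Big(\sum_k\int_{u-1}^{u+1}\EE_{k+2t}|h_k|^2\Big)^{1/2}\Big\|_{L^q(\mathrm du)} .$$
By the support condition, the $k$-th summand on the right is at most $Ct\|V\|_2^2\,\mathcal A_k|g_k|^2(x,u)$. Here $\mathcal A_k$ averages over the product of a ball of radius $Ce^{t+k/2}$ and an interval of length $Ct$. By duality and the maximal theorem in each variable,
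$$\Big\|\sum_k\mathcal A_k|g_k|^2\Big\|_{q/2}\lesssim\Big\|\sum_k|g_k|^2\Big\|_{q/2}\lesssim\|g\|_q^2 .\qedhere$$
\end{proof}

\section{Spectrally localized estimates for large times}
In this section $m$ is supported in $[-2\lambda,2\lambda]$ and $T=m(\sqrt L)$. We fix
$$a=\lceil C_0\log\lambda\rceil,\qquad b=4a,$$
where $C_0$ is sufficiently large, depending on $S$ and $p$. We write $\chi=\one_{(-\infty,-a)}$.

\begin{prop}\label{necessary}
We have $\|m(D)\|_p\lesssim\|T\|_p$ and $[H^b_m]_p\lesssim(\log\lambda)\|T\|_p$.
\end{prop}
\begin{proof}
Let $B=m(\sqrt{L_{0,0}})$, so that $B_k=m(\sqrt{L_{k,0}})$. We first show that $[B]_p\lesssim\|T\|_p$. Given $k_\nu$, choose $\xi_\nu\in\vg$ with $|\xi_\nu|^2=e^{-k_\nu}$. Fix a nonzero $\phi\in C_c^\infty(N)$ and let $\phi_\nu(x)=\phi(\delta_\varepsilon x)e^{i\langle\xi_\nu,x'\rangle}$. As $\varepsilon\to0$,
$$\|(\cL-e^{-k_\nu})\phi_\nu\|_2+\|\Delta_\zg\phi_\nu\|_2=o(\|\phi_\nu\|_2).$$
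Hence the normalized joint spectral measure of $\phi_\nu$ converges weakly to the point mass at $(k,\beta)=(k_\nu,0)$. For $g_\nu,g'_\nu\in C_c(\RR)$, the function $\langle m(\sqrt{L_{k,\beta}})g_\nu,g_\nu'\rangle$ is bounded, and by \eqref{stone} it is continuous in $(k,\beta)$. Therefore
$$\|\phi_\nu\|_2^{-2}\,\langle T(\phi_\nu\otimes g_\nu),\phi_\nu\otimes g'_\nu\rangle\longrightarrow\langle B_{k_\nu}g_\nu,g'_\nu\rangle .$$
The modulus $|\phi_\nu|$ does not depend on $\nu$, and $\|\phi_\nu\|_p\|\phi_\nu\|_q/\|\phi_\nu\|_2^2$ does not depend on $\varepsilon$. Summing in $\nu$ and applying the Marcinkiewicz--Zygmund theorem to $T$, we get $[B]_p\lesssim\|T\|_p$.

By \eqref{stone}, Lemma \ref{eigen} and the Riemann--Lebesgue lemma, the kernel of $B_k$ converges boundedly to $K(u-v)$ as $k\to+\infty$. Thus $\|m(D)\|_p\le\|B\|_p$, which proves the first assertion.

We now work in the fibre $(0,0)$. Call an operator \emph{negligible} if its kernel is $\cE(a+|u|+|v|)$; it then satisfies $[\,\cdot\,]_p\lesssim1$. Let $\Sigma$ be the operator with kernel $\sigma(-u-v)$. By Lemma \ref{kernels}(iii), \eqref{inter} and Lemma \ref{kernels}(i), there are negligible $Z_1,Z_2$ such that
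$$\chi B\chi=\chi\,\Omega\psi(D)\,m(D)\chi+\chi BZ_1=\chi m(D)\chi+\chi\Sigma m(D)\chi+Z_2m(D)\chi+\chi BZ_1 .$$
So $\widetilde H=\chi\Sigma m(D)\chi$ satisfies $[\widetilde H]_p\lesssim\|T\|_p$. Its kernel is $\chi(u)(\sigma*K)(-u-v)\chi(v)$, so it is a translate of a Hankel operator.

It remains to remove $\sigma$. Since $R(s)R(-s)=1$,
$$K(-u-v)=\int\sigma(u-y)\,(\sigma*K)(-y-v)\di y .$$
Restrict this kernel to $u,v<-2a$, where it defines a translate of $H^b_m$, and split the integral at $y=-a$.

The part $y<-a$ is $\widetilde H\one_{(-\infty,-2a)}$, followed by convolution with $\sigma$ and a cutoff. Convolution with $\sigma$ has norm at most $\min\{1,\cE(i-j)\}$ from $L^2(I_j)$ to $L^2(I_i)$. So it has norm $O(\log\lambda)$ on the vector-valued space $\ell^pL^2$. By Lemma \ref{improve}, this part contributes $O(\log\lambda)\|T\|_p$ to $[H_m^b]_p$.

The part $y\ge-a$ is $Z_3\,m(D)\one_{(-\infty,-2a)}$, where $Z_3$ has the kernel
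$$\one_{u<-2a}\int_{-a}^\infty\sigma(u-y)\,\sigma(-y-v)\di y .$$
In this integral $|u-y|\ge\max\{a,|u|/2,|y|\}$. Hence $Z_3$ is negligible, and the proof is complete.
\end{proof}

\begin{prop}\label{sufficient}
We have $\|T\|_p\lesssim(\log\lambda)^C\mathcal M$, where
$$\mathcal M=\|m(D)\|_p+[H_m]_p+\lambda^{(n-1)\gamma}\Big(\|H_m\|_p+\int_{|t|\le b}|K(t)|\di t\Big).$$
\end{prop}
\begin{proof}
By modulation invariance, mollifying $m$ does not increase $\mathcal M$. The corresponding operators converge strongly to $T$ on $L^2$, since the spectrum is absolutely continuous by \eqref{stone}. So we may assume that $m$ is smooth and supported in $[-3\lambda,3\lambda]$. Then $m\psi=m$ and $\|T\|_p<\infty$.

Put $\chi_0=\one_{[-a,a)}$, $\chi'=\one_{(-\infty,2-a)}$ and
$$Z=\psi(\sqrt L)P(1-\chi_0)-W\chi,\qquad Z'=\big(W-P\psi(D)\big)\chi' .$$
By Lemma \ref{kernels}, the operators $Z\one_{I_j}$ and $Z'\one_{I_j}$ have $L^2$ norm $\cE(j)$. They vanish unless $|j|\ge a-2$. By Proposition \ref{Wprop}, \eqref{wave} and interpolation,
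\begin{equation}\label{Z}
\sum_j\big(\|Z\one_{I_j}\|_r+\|Z'\one_{I_j}\|_r\big)=\cE(a),\qquad r=p,q,
\end{equation}
with constants independent of $C_0$. From \eqref{inter} we obtain
\begin{equation}\label{split}
TP=Wm(D)\chi+TP\chi_0+TZ .
\end{equation}

\emph{1. The main term.} Let $\mathcal R$ be the reflection about the point $2-a$. Put $V=W(1-\chi')\mathcal R$ and $H'=\mathcal R(1-\chi')m(D)\chi$. Then $H'$ is a translate of $H_m\one_{(-\infty,-2)}$, and
$$Wm(D)\chi=P\psi(D)\chi'm(D)\chi+Z'm(D)\chi+VH' .$$
For $t\ge a$, the operator $V^t=W^t(1-\chi')\mathcal R$ satisfies the support condition of Proposition \ref{scales}(ii), with $|u-v|\le t+1+4a$. Write
$$V=V^a+\sum_{i\ge0}\big(V^{2^{i+1}a}-V^{2^ia}\big).$$
By Proposition \ref{Wprop}, $\|V^a\|_2\lesssim1$ and $\|V^a\|_p\lesssim a^2\lambda^{(n-1)\gamma}$, while the $i$-th difference is $\cE(2^ia)$ in both norms. Proposition \ref{scales} and \eqref{Z} now bound $\langle Wm(D)\chi\rangle$. Since $\|H_m\|_q=\|H_m\|_p$, the same decomposition bounds the $L^q$ norm directly. Altogether
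\begin{equation}\label{mainterm}
\langle Wm(D)\chi\rangle+\|Wm(D)\chi\|_q\lesssim(\log\lambda)^C\mathcal M .
\end{equation}

\emph{2. The central block.} We have
$$\chi_0TP\chi_0=\int K(t)\,\chi_0\cos(t\sqrt L)\psi^2(\sqrt L)P\chi_0\di t .$$
For $|t|\le b$ we use \eqref{wave}. For $|t|>b$ we use \eqref{inter}: apart from the factor $\eta(-k)$, the operator in the integrand has the fibre kernels
$$\frac14\sum_\pm\int\omega(u,y\pm t)\,\overline{\omega(v,y)}\di y,\qquad|u|,|v|\le a .$$
Here $|y\pm t|+|y|\ge|t|\ge4a$. By Lemma \ref{kernels}(ii), its norm is $\cE(t)$ on $L^2$, and hence on $L^q$. As $|K|\lesssim\lambda\|m\|_\infty$, we conclude that $\|\chi_0TP\chi_0\|_q\lesssim(\log\lambda)\mathcal M$.

\emph{3. Conclusion.} The operator $TP$ equals its transpose. So \eqref{split}, \eqref{Z} and the two steps above give
$$\|TP\chi_0\|_p=\|\chi_0TP\|_q\le C(\log\lambda)^C\mathcal M+\cE(a)\|T\|_p .$$
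By Proposition \ref{scales}(i), $\langle TP\chi_0\rangle\lesssim a\|TP\chi_0\|_p$ and $\langle TZ\rangle\le\cE(a)\|T\|_p$. Now \eqref{resum}, \eqref{split} and \eqref{mainterm} yield
$$\|T\|_p\le C(\log\lambda)^C\mathcal M+\cE(a)\|T\|_p .$$
For $C_0$ large, the last coefficient is at most $1/2$ for all $\lambda\ge2$.
\end{proof}

\section{Spectrally localized estimates near vertical geodesics}
In this section $m$ is supported where $\lambda/8\le|s|\le2\lambda$, and again $T=m(\sqrt L)$. Put $\|K\|_*=\|m(D)\|_p+\mathcal D_p(m)$; we use this norm also for kernels which are not even. Fix $C_1\ge1$. If $t'\ge\max\{t/C_1,t-C_1\}$ and $g$ is supported in $(-C_1\ell(t),0)$, then for all real $r$
\begin{equation}\label{star}
\|K(\cdot+r)*g\|_{L^p(t',\infty)}\lesssim(1+\lambda|r|)^n\,\big(\lambda\tau(t)\big)^{-(n-1)\gamma}\,\|K\|_*\|g\|_p .
\end{equation}
To see this, we may assume that $t'\le t$. If $|r|\ge\tau(t')/2$, the bound $\|m(D)\|_p$ suffices. Otherwise we may take $r=0$ after replacing $t'$ by $t''=t'-\tau(t')/2$. We then cut the support of $g$ into $O(1)$ intervals of length at most $\ell(t'')$ and, if $\ell(t)=\infty$, the half-line $(-\infty,t''-t)$. Definition \eqref{Dp} applies to each piece.

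Let $F$ be given by $\hat F(s)=\lambda^{-(n-1)/2}m(s)/\mathbf c(-s)$. Each of $F$ and $K$ is the convolution of the other with a Schwartz bump at scale $1/\lambda$. So \eqref{star} gives $\|F\|_*\asymp\|K\|_*$.

We use the coordinates $(y,w)$, with $w=e^v$, for the point $\by$. Given $t$, write $\tau=\tau(t)$ and
$$\Phi(\bx,\by)=d(\bx,\by)+v,\qquad\varsigma(\bx,\by)=\tau^{(n-1)/2}e^{-Q(u+v)/2}A(d)^{-1/2}.$$
We shall work in one of two situations:
\begin{itemize}
\item[(I)] $t\lesssim1$, both points are at distance $O(t)$ from the identity, and $d\asymp t$;
\item[(II)] $t\ge1$, $x$ and $y$ are bounded, $\cP\asymp1$ and $d\gtrsim1$.
\end{itemize}
In both, $\varsigma\asymp1$, and all derivatives of $\Phi/\tau$ and $\varsigma$ with respect to $(x,u,y,w)/\tau$ are bounded. This is clear in (I). In (II) we have by \eqref{dist}
\begin{equation}\label{Phi}
\Phi+u=2\log\cP-2\log(1+e^{-d}),\qquad\varsigma=c\,\cP^{-Q}\coth^{(n-1)/2}(d/2),
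\end{equation}
and $e^{-d}$ is a smooth function of $e^uw/\cP^2\in[0,1/4)$. So these two functions are smooth in $(x,e^u,y,w)$ up to $e^u=0$ and $w=0$.

For any auxiliary point $\by_0$, formula \eqref{kappa} shows that the kernel of $T$ is
\begin{equation}\label{frozen}
c\,(\lambda/\tau)^{(n-1)/2}\int\hat F(s)\,\mathbf a(\bx,\by,s)\,e^{is(\Phi(\bx,\by_0)-v)}\di s,
\end{equation}
where
$$\mathbf a=\varsigma\,\big(1+\alpha(d,s)\big)\,e^{is(\Phi(\bx,\by)-\Phi(\bx,\by_0))}.$$
We say that an amplitude has \emph{size} $\varepsilon$ if, for $s$ in the support of $m$, it can be written as
\begin{equation}\label{size}
\sum_\nu a_\nu(\by)\,e_\nu(\bx)\,e^{ir_\nu s},\qquad|e_\nu|\le1,\qquad\sum_\nu(1+\lambda|r_\nu|)^n\sup|a_\nu|\lesssim\varepsilon .
\end{equation}
By Fourier series, this holds if $\bx/\tau$ ranges over a set of bounded diameter and the amplitude is $O(\varepsilon)$ with all its derivatives in $(\bx/\tau,s/\lambda)$, on a slightly larger set. No regularity in $\by$ is needed.

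\begin{prop}\label{tube}
We have $\mathcal D_p(m)\lesssim\|T\|_p$.
\end{prop}
\begin{proof}
Assume that $\|T\|_p<\infty$. Then $\|F\|_*<\infty$ by Proposition \ref{necessary}. Fix a small $\varepsilon>0$. The values of $t$ with $\lambda\tau\le1/\varepsilon$ contribute at most $C_\varepsilon\|T\|_p$ to $\|F\|_*$, by the same proposition. For the other values, put
$$\begin{array}{llll}
v_0=0,&O=\{t/2\le d(\bx,(0,0))\le4t\},&\mathcal I=(t,2t)&\text{if }t<7,\\[2pt]
v_0=6-t,&O=\{1\le|x|_N\le2,\ u\le-2\},&\mathcal I=(t,\infty)&\text{if }t\ge7 .
\end{array}$$
On $(v_0-\ell(t),v_0)$ the variable $w$ varies by $O(1/\lambda)$. Split this interval into $O(1/\varepsilon)$ intervals on which $w$ varies by at most $\varepsilon/\lambda$. Let $g$ be supported in one of them, let $v_1$ be a point of it, and let $\by_0=(0,v_1)$. We test $T$ on $f(y,v)=\phi(y)g(v)$, where $\phi$ is the uniform probability density on the Euclidean ball $|y|\le\varepsilon/\lambda$. Thus $\|f\|_p=C_\varepsilon\lambda^{(n-1)/q}\|g\|_p$.

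For $\bx\in O$ and $\by$ in the support of $f$, the amplitude $\mathbf a-\varsigma(\bx,\by_0)$ has size $\varepsilon$. For $t<7$ this follows from \eqref{alpha} and the derivative bounds above. For $t\ge7$ we expand the terms without $\alpha$ in the bounded variables $(x,e^u,s/\lambda)$. The term with $\alpha$ is $O(\varepsilon e^u)$ with all its derivatives, so we expand it on unit intervals of $u$ and sum.

The image of $\rho|_O$ under $\Phi(\cdot,\by_0)$ has a density which is $O(\tau^{n-1})$. This density is $\gtrsim\tau^{n-1}$ on $v_0+\mathcal I$. It vanishes to the left of $v_0+t/4$ if $t<7$, and to the left of $v_0+t-6=0$ if $t\ge7$. For $t<7$ these facts follow from polar coordinates. For $t\ge7$ they follow from \eqref{dist} and \eqref{Phi}, which give $\partial_u\Phi\asymp-1$ on $O$ and $0\le\Phi\le6$ at $u=-2$.

We now compute $Tf$ on $O$ by \eqref{frozen}. The amplitude $\varsigma(\bx,\by_0)$ produces $(F*g)(\Phi(\bx,\by_0))$, and we estimate the rest by \eqref{size} and \eqref{star}. Since $(\lambda/\tau)^{1/2}\tau^{1/p}\lambda^{-1/q}=(\lambda\tau)^\gamma$, the result is
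$$(\lambda\tau)^{(n-1)\gamma}\|F*g\|_{L^p(v_0+\mathcal I)}\le\big(C_\varepsilon\|T\|_p+C\varepsilon\|F\|_*\big)\|g\|_p .$$
Summation over the $O(1/\varepsilon)$ intervals costs a factor $\varepsilon^{-1/q}$. If $t<7$, we pass from $(t,2t)$ to $(t,\infty)$ by summing a geometric series over $t,2t,4t,\dots$, until a value at least $7$ is reached. Hence $\|F\|_*\le C_\varepsilon\|T\|_p+C\varepsilon^{1/p}\|F\|_*$, and it remains to take $\varepsilon$ small.
\end{proof}

For the converse we need the density argument of \cite{HNS}, in the following abstract form.

\begin{lem}\label{density}
Let $\vartheta>1$ and $\mu>0$. Let $\Psi_z$ be functions indexed by a finite subset of $\RR^{n+1}$. Suppose that, for all $z,z'$ and every ball $\mathcal B$ of radius $R\ge1$:
\begin{itemize}
\item[(a)] $|\langle\Psi_z,\Psi_{z'}\rangle|\le\mu(1+|z-z'|)^{-\vartheta}$;
\item[(b)] $\|\sum_{z\in\mathcal B}c_z\Psi_z\|_2^2\le\mu R\sum|c_z|^2$;
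\item[(c)] the union of the supports of the $\Psi_z$, $z\in\mathcal B$, has measure at most $\mu R$.
\end{itemize}
Then $\|\sum c_z\Psi_z\|_p^p\lesssim\mu\sum|c_z|^p$ for $1<p<2\vartheta/(\vartheta+1)$.
\end{lem}
\begin{proof}
By real interpolation, it suffices to prove the bound $C\mu\,\#Z$ when $|c_z|\le\one_Z(z)$. For $\nu=1,2,4,\dots$, let $Z^\nu$ be the set of $z\in Z$ which lie in a ball of some radius $R\ge1$ containing at least $\nu R$ points of $Z$. The sets $Z_\nu=Z^\nu\setminus Z^{2\nu}$ partition $Z$. Put $G_\nu=\sum_{z\in Z_\nu}c_z\Psi_z$.

By Vitali's lemma, $Z^\nu$ is covered by balls whose radii have sum $O(\#Z/\nu)$. By (c), the support of $G_\nu$ has measure $O(\mu\,\#Z/\nu)$.

Every ball of radius $R\ge1$ contains at most $2\nu R$ points of $Z_\nu$. Divide $\RR^{n+1}$ into cubes of side $R_0=\nu^{1/\vartheta}$. Use (b) for equal or adjacent cubes and (a) for the other pairs. This gives
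$$\|G_\nu\|_2^2\lesssim\mu\,\#Z\,(R_0+\nu R_0^{1-\vartheta})\lesssim\mu\,\#Z\,\nu^{1/\vartheta}.$$
By H\"older's inequality, $\|G_\nu\|_p^p\lesssim\mu\,\#Z\,\nu^{p/(2\vartheta)+p/2-1}$. The exponent is negative, so we can sum in $\nu$.
\end{proof}

Fix an even $\zeta\in C_c^\infty(-3,3)$ which equals $1$ on $[-2,2]$.

\begin{prop}\label{short}
Let $1<p<2m_\vg/(m_\vg+2)$. The operator obtained by multiplying the kernel of $T$ by $\zeta(d/(2b))$ has norm $O\big((\log\lambda)^2\|K\|_*\big)$ on $L^p$.
\end{prop}
\begin{proof}
\emph{1. Localization.} Since $|\kappa|\lesssim\lambda^n\|m\|_\infty$, the region $d\le C/\lambda$ contributes $O(\|m\|_\infty)$, and we may assume that $\lambda$ is large. Decompose the rest of the kernel smoothly into pieces with $d\asymp t$, for dyadic $t\in[C/\lambda,1]$, and pieces with $|d-t|\le1$, for integers $2\le t\lesssim b$. Decompose the latter further according to $|\log\cP-v-j|\le1$, where $-1\le j\le t+C$. We obtain $O((\log\lambda)^2)$ left invariant pieces, and we must bound each of them by $C\|F\|_*$.

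We may restrict the input to one box, since the left translates of the box needed to cover $S$ have bounded overlap, and so do their images. For $t\le1$ the box is the ball of radius $t$ about the identity, and we are in situation (I). For $t\ge2$ the box is $\{|y|_N\le1\}\times I_{-j}$. Then $\cP\asymp1$, $x$ is bounded and $u=j-t+O(1)$, so we are in situation (II). After a further partition into $O(1)$ parts, $\bx$ lies in the support of a bump function $\varphi_0$ of diameter $\varepsilon\tau$, and $(y,w)$ lies in a set of diameter $\varepsilon\tau$. Here $\varepsilon$ is a small constant.

Divide the input set into cells $\mathcal Q$, using a grid of side $1/\lambda$ in $(y,w)$, and choose $\by_{\mathcal Q}\in\mathcal Q$. On a cell, $v$ ranges over an interval of length $O(\ell(t))$. Use \eqref{frozen} on $\mathcal Q$ with $\by_0=\by_{\mathcal Q}$.

Choose $\varphi\in C_c^\infty(-1,1)$ such that $\hat\varphi$ vanishes to order $n+2$ at $0$ and has no other zero in $[-3,3]$. The amplitude $\mathbf a/\hat\varphi(s/\lambda)$, multiplied by our cutoffs, has size $1$. So it suffices to estimate, for each term of \eqref{size},
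$$\varphi_0(\bx)\sum_{\mathcal Q}\int\lambda\,\varphi\big(\lambda(\Phi(\bx,\by_{\mathcal Q})-r)\big)\,G_{\mathcal Q}(r)\di r,\qquad G_{\mathcal Q}(r)=\int_{\mathcal Q}F(r-v+r_\nu)\,a_\nu f\di\rho(\by).$$
Only values of $r$ with $r-v=d+O(1/\lambda)$ occur, and we restrict $G_{\mathcal Q}$ to them. By \eqref{star} and H\"older's inequality in $y$,
$$\|G_{\mathcal Q}\|_p\lesssim(1+\lambda|r_\nu|)^n\sup|a_\nu|\;\lambda^{-(n-1)/q}(\lambda\tau)^{-(n-1)\gamma}\|F\|_*\|f\|_{L^p(\mathcal Q)} .$$
In view of the factor $(\lambda/\tau)^{(n-1)/2}$ in \eqref{frozen}, it is enough to bound the $L^p$ norm of the sum above by $C(\tau^{n-1}\sum\|G_{\mathcal Q}\|_p^p)^{1/p}$. Write the integral in $r$ as an average of sums over translates of $\lambda^{-1}\ZZ$. The required bound then follows from Lemma \ref{density}, once we check its hypotheses for
$$\Psi_z(\bx)=\varphi_0(\bx)\,\varphi\big(\lambda(\Phi(\bx,\by)-r)\big),\qquad z=\lambda(\by,r),\qquad\mu=C\tau^{n-1}/\lambda,\qquad\vartheta=m_\vg/2,$$
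where $\by$ runs through the points $\by_{\mathcal Q}$.

\emph{2. Geometry.} Fix $\by$. Let $\xi=(\xi',\xi'',\xi_0)$ consist of the derivatives of $\Phi$ in $y$, along the left invariant fields of $N$ in $\vg$ and $\zg$, and of its derivative in $w$. This is a bounded function of $\bx$. The Riemannian gradient of $d$ at $\by$ has the components $(w^{1/2}\xi',w\xi'',w\xi_0-1)$, and its squared length is $1+wh(\xi)$, where
$$h(\xi)=|\xi'|^2+w|\xi''|^2+w\xi_0^2-2\xi_0 .$$
So $\xi$ lies on the quadric $\mathcal S=\{h=0\}$. On bounded parts of $\mathcal S$, uniformly for $0<w\lesssim1$, we have $|\nabla h|\asymp1$, and at least $m_\vg$ principal curvatures are bounded away from zero. Indeed, $\mathcal S$ is a nondegenerate ellipsoid when $w\gtrsim1$, and it is close to the surface $2\xi_0=|\xi'|^2$ when $w$ is small.

The affine map from $\xi$ to the gradient has determinant $w^{Q+1}$. Hence the measure of the unit sphere corresponds to $2w^Q|\nabla h|^{-1}\di\mathcal S$. Geodesic polar coordinates about $\by$ give
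$$\mathrm dx\di u=2e^{Q(u+v)}A(d)\,|\nabla h|^{-1}\di\Phi\di\mathcal S\asymp\tau^{n-1}\di\Phi\di\mathcal S .$$
Thus the map $\bx/\tau\mapsto(\Phi/\tau,\xi)\in\RR\times\mathcal S$ is a change of coordinates whose derivatives, and those of its inverse, are uniformly bounded.

\emph{3. The hypotheses.} If $|z'-z|\le2R$, then $\Psi_{z'}$ is supported where $|\Phi(\cdot,\by)-r|\le CR/\lambda$. This gives (c).

The product $\langle\Psi_z,\Psi_{z'}\rangle$ vanishes unless $|z-z'|\lesssim1+\lambda|\by-\by'|$. To estimate it, express the second factor $\varphi$ as a Fourier integral in a variable $s$, and integrate first over $\mathcal S$ with $\Phi(\bx,\by)$ fixed. The phase is
$$\lambda s\big(\Phi(\bx,\by')-\Phi(\bx,\by)\big)=\lambda s\,|\by'-\by|\,\big(l(\xi)+O(\varepsilon)\big),$$
where $l$ is a linear form of norm $\asymp1$ and the error is $O(\varepsilon)$ with all its derivatives. By stationary phase, the integral over $\mathcal S$ is $O((1+\lambda|s||\by-\by'|)^{-m_\vg/2})$. Integrating against $|\hat\varphi(s)|$, and over an interval of length $2/\lambda$ in $\Phi$, we obtain (a).

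Since $\varepsilon$ is small, the normals to $\mathcal S$ that occur are close to one another. So the phase is uniformly nonstationary unless $\by'-\by$ lies in a narrow cone about a fixed line. Outside this cone, (a) holds with the exponent $n+2$. By Schur's test, the $\Psi_z$ whose points $\by$ lie in a slab of thickness $1/\lambda$ orthogonal to that line satisfy $\|\sum c_z\Psi_z\|_2^2\lesssim\mu\sum|c_z|^2$. A ball of radius $R$ in $z$ meets $O(R)$ such slabs, and (b) follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{The multiplier theorems and their consequences}
We begin with bounded frequencies.

\begin{teo}\label{compact}
Let $1<p<\infty$, and let $m$ be a bounded even Borel function with compact support. Then $m(\sqrt L)$ is bounded on $L^p(\rho)$ if and only if $m$ is a Fourier multiplier of $L^p(\RR)$ and $[H_m]_p<\infty$. Moreover
$$\|m(\sqrt L)\|_p\asymp\|m(D)\|_p+[H_m]_p,$$
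with constants depending only on $S$, $p$ and a bound for the support.
\end{teo}
\begin{proof}
All the kernels are symmetric, so both sides are unchanged when $p$ is replaced by $p'$. For $p=2$ both are comparable with $\|m\|_\infty$. Let $p<2$, and fix $\lambda$ such that $m$ is supported in $[-2\lambda,2\lambda]$. We allow constants to depend on $\lambda$, so that $|K|\lesssim\|m\|_\infty\le\|m(D)\|_p$. The upper bound is then Proposition \ref{sufficient}. The lower bound follows from Proposition \ref{necessary} and \eqref{corner}, whose last term has a bounded kernel supported in a fixed square.
\end{proof}

For $m$ supported where $\lambda/4\le|s|\le\lambda$, and with $b\asymp\log\lambda$ as in Section 5, put
$$\mathcal C_p(m)=\|m(D)\|_p+[H^b_m]_p+\mathcal D_p(m).$$
We split $m=m^\flat+m^\sharp$ into a short time part and a long time part, where $m^\flat$ is the Fourier transform of $\zeta(\cdot/b)K$.

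\begin{teo}\label{main}
Let $1<p<2$ and $\lambda\ge2$. Let $m$ be a bounded even Borel function supported where $\lambda/4\le|s|\le\lambda$. Then:
\begin{itemize}
\item[(i)] $\mathcal C_p(m)\le C(\log\lambda)\,\|m(\sqrt L)\|_p$;
\item[(ii)] $\|m^\sharp(\sqrt L)\|_p\le C(\log\lambda)^C\,\mathcal C_p(m)$;
\item[(iii)] if $p<2m_\vg/(m_\vg+2)$, then $\|m(\sqrt L)\|_p\le C(\log\lambda)^C\,\mathcal C_p(m)$.
\end{itemize}
The constants depend only on $S$ and $p$. In particular, for every $p$, the norm $\|m(\sqrt L)\|_p$ agrees with $\mathcal C_p(m)+\|m^\flat(\sqrt L)\|_p$ up to a power of $\log\lambda$.
\end{teo}
\begin{proof}
Part (i) is contained in Propositions \ref{necessary} and \ref{tube}.

Let $\psi_1$ be an even bump function at scale $\lambda$, supported where $\lambda/8\le|s|\le2\lambda$ and equal to $1$ where $\lambda/6\le|s|\le3\lambda/2$. The function $m^\flat$ is the convolution of $m$ with a Schwartz bump at scale $1/b$. Hence every Schwartz seminorm of $g=(1-\psi_1)m^\flat$ is $O(\lambda^{-M}\|m\|_\infty)$, for all $M$. So $g$ contributes $O(\|m\|_\infty)$ to each of the quantities below. Both $m^\sharp+g$ and $m^\flat-g$ are supported where $\lambda/8\le|s|\le2\lambda$.

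The kernel of $m^\sharp(D)$ vanishes on $[-2b,2b]$. By \eqref{corner} and modulation invariance,
$$\|m^\sharp(D)\|_p+[H_{m^\sharp}]_p\lesssim\mathcal C_p(m),\qquad\|H_{m^\sharp}\|_p\lesssim\|H^b_m\|_p\le\lambda^{-(n-1)\gamma}\mathcal D_p(m).$$
The last inequality is \eqref{Dp} with $t=b$. Proposition \ref{sufficient}, applied to $m^\sharp+g$, gives (ii).

By finite propagation speed, the kernel of $m^\flat(\sqrt L)$ is unchanged when multiplied by $\zeta(d/(2b))$. Apply Proposition \ref{short} to $m^\flat-g$ and use modulation invariance. This gives $\|m^\flat(\sqrt L)\|_p\lesssim(\log\lambda)^2\|K\|_*$ in the range of (iii). Together with (ii), it proves (iii).
\end{proof}

For arbitrary multipliers we obtain a characterization up to an arbitrarily small loss of derivatives. Let $m=m^{(0)}+\sum_{j\ge1}m^{(j)}$ be a smooth dyadic decomposition, with $m^{(j)}$ supported where $2^{j-2}\le|s|\le2^j$ for $j\ge1$.

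\begin{coro}
Let $1<p<2m_\vg/(m_\vg+2)$ and let $m$ be bounded. Then $(1+L)^{-\varepsilon}m(\sqrt L)$ is bounded on $L^p(\rho)$ for every $\varepsilon>0$ if and only if $m^{(0)}$ satisfies the conditions of Theorem \ref{compact} and $\mathcal C_p(m^{(j)})=O(2^{\varepsilon j})$ for every $\varepsilon>0$.
\end{coro}
\begin{proof}
Smooth dyadic bump functions of $\sqrt L$ are uniformly bounded on $L^p$, by \cite[Proposition 4.2]{MV} with $t=0$. So the first condition means that $\|m^{(j)}(\sqrt L)\|_p=O(2^{\varepsilon j})$ for every $\varepsilon>0$. Now apply the two theorems.
\end{proof}

The next two corollaries make the Hankel condition concrete. In the first, $m_t$ is as in Lemma \ref{restr}(ii), for a cutoff whose dyadic dilates form a partition of unity.

\begin{coro}
Let $1<p<2$ and let $m$ be supported in $[-2,2]$. Then
$$\sup_{j\ge0}2^{j\gamma}\|m_{2^j}(D)\|_{p\to2}\lesssim\|m(\sqrt L)\|_p\lesssim\|m\|_\infty+\sum_{j\ge0}2^{j\gamma}\|m_{2^j}(D)\|_{p\to2}.$$
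Every $L^p$ multiplier of $\sqrt L$, whatever its support, belongs locally to the Besov space $B^\gamma_{2,\infty}(\RR)$.
\end{coro}
\begin{proof}
The inequalities follow from Theorem \ref{compact} and Lemma \ref{restr}(ii), and they hold for any fixed compact support. For the last assertion, multiply $m$ by a smooth even cutoff. Testing $m_t(D)$ on one Schwartz function then shows that $m_t$ is $O(t^{-\gamma})$ in $L^2$ on a neighbourhood of the support. Outside that neighbourhood it decays rapidly.
\end{proof}

For a finite set $\Xi\subset\ZZ$, let $\Lambda_q(\Xi)$ be the least constant such that
$$\Big\|\sum_{j\in\Xi}c_je^{ijt}\Big\|_{L^q(0,2\pi)}\le\Lambda_q(\Xi)\Big(\sum_j|c_j|^2\Big)^{1/2}.$$

\begin{coro}\label{projections}
Let $2<q<\infty$ and $\Xi\subset\{1,\dots,M\}$. Let $\Pi$ be the spectral projection of $\sqrt L$ onto $\bigcup_{j\in\Xi}[j/M,(j+\frac12)/M]$. Then, uniformly in $M$ and $\Xi$,
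$$\|\Pi\|_q\asymp\Lambda_q(\Xi).$$
\end{coro}
\begin{proof}
The right side of \eqref{intro1} is invariant under dilations. So we may compute it for the even function $m$ which is the indicator of $\Xi+[0,\frac12]$ on the positive axis. Then
$$K(t)=\frac1{\pi t}\sum_{j\in\Xi}\big(\sin(j+\tfrac12)t-\sin jt\big)=\sum_\pm g_\pm(t)\sum_{j\in\Xi}e^{\pm ijt},$$
where $g_\pm$ and all their derivatives are $O((1+|t|)^{-1})$.

Convolution with $\sum_{j\in\Xi}e^{\pm ijt}$ has norm $O(\Lambda_q(\Xi))$ from $L^p$ to $L^2$ of the circle. By modulation invariance and Lemma \ref{restr}(i), $[H_m]_p\lesssim\Lambda_q(\Xi)$. Jodeit's theorem \cite{J} says that the piecewise constant extension of a multiplier of $L^p$ of the circle is a multiplier of $L^p(\RR)$, with a controlled norm. Applied to the indicator of $2\Xi$, it gives $\|m(D)\|_p\lesssim\Lambda_q(\Xi)$.

Conversely, apply Lemma \ref{restr}(ii) at scale $1$, with a cutoff equal to $|t|$ for $1\le|t|\le30$. It shows that convolution with the trigonometric polynomial $tK(t)$ has norm $O([H_m]_p)$ from $L^p(-2\pi-1,-1)$ to $L^2(0,4\pi)$. By Parseval's formula, $(\sum_{j\in\Xi}|\hat f(j)|^2)^{1/2}\lesssim[H_m]_p\|f\|_p$ for $f$ on the first interval. By duality, $\Lambda_q(\Xi)\lesssim[H_m]_p$.
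\end{proof}

Thus Rudin's question \cite{R}, whether the squares form a $\Lambda(q)$ set for $2<q<4$, is equivalent to a uniform bound for spectral projections on any one Damek--Ricci space.

\begin{remark}
Neither condition in Theorem \ref{compact} controls the other. In Corollary \ref{projections} with $\Xi=\{1,\dots,M\}$, the Fourier multiplier norm stays bounded, while $\Lambda_q(\Xi)\asymp M^\gamma$. In the other direction, let
$$m(s)=\sum_{j=1}^M\pm\varphi\big(2^jM(|s|-j/M)\big),\qquad\varphi\in C_c^\infty(-1,1),\quad\varphi(0)=1 .$$
Then $|K(t)|\lesssim(1+|t|)^{-1}$, so $[H_m]_p\lesssim1$ by Lemma \ref{restr}(i). But restriction to $M^{-1}\ZZ$ and Khintchine's inequality give $\|m(D)\|_p\gtrsim M^\gamma$ for suitable signs.
\end{remark}

\begin{remark}
Let $m(s)=\cos(ts)\varphi(s/\lambda)$, with a nonzero smooth even $\varphi$ supported where $1/4\le|s|\le1$, and let $t\ge6b$. Then $m^\flat$ is negligible, $\|m(D)\|_p\asymp1$ and $\mathcal D_p(m)\asymp\lambda^{(n-1)\gamma}$. By \eqref{corner} and Lemma \ref{restr}(ii), $1+[H^b_m]_p\asymp(\lambda t)^\gamma$. So for all $1<p<2$ the spectrally localized wave propagator of \cite{MV} has $L^p$ norm
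$$\big(\lambda^{n-1}+\lambda t\big)^{1/p-1/2},$$
up to a power of $\log\lambda$.
\end{remark}

\begin{remark}
Two questions remain open. One is to remove the logarithms and sum the dyadic frequencies without loss. The other is to determine $\|m^\flat(\sqrt L)\|_p$ for $2m_\vg/(m_\vg+2)\le p<2$, which is a variable coefficient form of the radial multiplier problem in $\RR^n$. Among the spaces considered here, the range in Theorem \ref{main}(iii) is empty only when $m_\vg=2$, that is, for real hyperbolic $3$-space and the complex hyperbolic plane.
\end{remark}

\end{document}
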